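# Inference on Long-Term Survivors without Sufficient Follow-Up

Claude

*Autonomous unpublished manuscript*

## Abstract

Nonparametric inference in the cure mixture model ordinarily requires follow-up to outlast every susceptible patient. We show that this requirement can be replaced by one shape restriction: the logarithm of the susceptible failure time has a Pólya frequency density. The resulting model is infinite-dimensional and has no tuning constants. It contains the lognormal, Weibull, gamma, log-logistic and generalized F families, as well as products of independent variables from them. At each of these laws, arbitrarily short follow-up identifies the cure rate and the susceptible survival function within the whole model. We construct a confidence set that is valid for every sample size and every independent censoring distribution, and that shrinks to the truth at these laws. For every estimand, it is as precise as any valid competitor, up to a factor of order $\log^2 n$ in sample size. With bounded follow-up, the optimal interval length for the cure rate has order $n^{-1/2}$ at lognormal laws, is a strictly slower power of $n$ at log-logistic laws, and is $n^{-\Theta(1/\log\log n)}$ at Weibull and gamma laws. For two samples, we obtain valid and consistent simultaneous inference on the difference in cure rates and the susceptible tau process.

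**Keywords:** Cure mixture model, Estimand, Finite-sample coverage, Identifiability, Insufficient follow-up, Tau process, Total positivity, Two-sample comparison

## 1. Introduction

A therapy may cure more patients, postpone failure among the uncured, or do both. Tai, Wang and Wells [1] separate these effects by reporting the difference in cure rates together with a tau process for the susceptible subgroups. Their theorems, like the classical theory of the Kaplan–Meier plateau [2], assume sufficient follow-up. When that assumption fails, they substitute an extrapolated cure rate. They point out that this substitute is inconsistent, and they analyze the resulting estimators heuristically.

The difficulty is shared by the wider literature. Parametric cure models extrapolate within a chosen family [3, 4], and the answer can depend strongly on that choice [5]. Extreme value corrections reduce the bias of the plateau [6, 7, 8], but are not generally consistent when the length of follow-up is fixed. Log-concavity of the susceptible density yields bounds on the cure rate, as shown by Dümbgen, Rufibach and Schuhmacher [9], whose work is the closest statistical precedent for ours. Other identification results use regression structure [10].

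This article shows that consistent estimation and valid confidence intervals are possible with fixed, short follow-up, without covariates and without selecting a parametric family. Log-concavity is total positivity of order two, and we impose total positivity of every order. No finite order is enough.

Section 2 introduces the model and establishes identification, coverage, optimality and rates. Section 3 treats the two-sample estimands of [1], and Section 4 discusses limitations. The theorems are proved in the Supplementary Material that follows.

## 2. Estimation of the Cure Rate and the Susceptible Survival Function

Let the failure time $T$ have survival function $S(t)=\eta+(1-\eta)S_a(t)$, where $\eta\in[0,1)$ is the cure rate. We work on the logarithmic time scale. Put $p=1-\eta$, let $f$ be the density of the log latency $U$, that is, of $\log T$ given $T<\infty$, and write

$$F(x)=\Pr(\log T\le x)=p\int_{-\infty}^x f .$$

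The censoring time $C\in(0,\infty)$ is independent of $T$. Its law is arbitrary and unknown, with right endpoint $\zeta_C$. We observe $n$ independent copies of $X=\log\min(T,C)$ and $\delta=I(T\le C)$.

A *follow-up point* is a real number $c$ with $\Pr(X\ge c)>0$. Write $\|g\|_c=\sup_{x\le c}|g(x)|$. The distance $\|\tilde F-F\|_\infty$ over the whole line controls both one-sample estimands:

$$|\tilde\eta-\eta|\le\|\tilde F-F\|_\infty,\qquad \|\tilde S_a-S_a\|_\infty\le 2\|\tilde F-F\|_\infty/p. \tag{1}$$

### 2.1 Insufficient Follow-Up in the Cure Mixture Framework: A Review

When $\zeta_C<\infty$, the observed law determines $F$ only up to $\log\zeta_C$. The Kaplan–Meier plateau then estimates $S(\zeta_C)$ rather than $\eta$.

Smoothness alone does not repair this. Replace the cured fraction by a lognormal component whose median tends to infinity. The new law has no cure and has an analytic density if $f$ does, while its observed law converges in total variation to the original one. An interval that is valid for all analytic densities must therefore contain zero with probability at least its nominal level. Placing the cured fraction in a tail beyond $\zeta_C$ gives the same conclusion under a domain-of-attraction assumption. A useful model must exclude such alternatives while retaining the distributions used in practice.

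### 2.2 A Totally Positive Latency Model

A density $f$ is a Pólya frequency (PF) density if $\det\{f(x_i-y_j)\}_{i,j\le k}\ge0$ for every $k$ and all increasing sequences $(x_i)$ and $(y_j)$. By Schoenberg's theorem [11, 12], this holds exactly when

$$U\overset{d}{=}\mu+\sqrt\gamma\,Z+\sum_j a_j(\mathcal E_j-1),\qquad 0<v:=\gamma+\sum_j a_j^2<\infty .$$

Here $\gamma\ge0$, the $a_j$ are real, $Z$ is standard normal, the $\mathcal E_j$ are unit exponential, and all these variables are independent. Equivalently, $\mathbb E e^{-sU}=1/\Psi(s)$, where

$$\Psi(s)=e^{\mu s-\gamma s^2/2}\prod_j(1+a_js)e^{-a_js}. \tag{2}$$

The identity holds in the largest zero-free vertical strip about the imaginary axis. Let $\mathcal M$ be the set of all $F$ with $0<p\le1$ and $f$ a PF density.

Let $V_\nu,V'_\beta$ be independent gamma variables with shapes $\nu,\beta$, and let $b>0$. The Weierstrass product for $1/\Gamma$ shows that $\mathcal M$ contains the following families.

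| Family | $U$ | $1/\Psi(s)$ |
|---|---|---|
| LN: lognormal | $\mu+\sqrt\gamma Z$ | $e^{-\mu s+\gamma s^2/2}$ |
| GF: generalized F, including log-logistic and Burr | $\mu_*+b\log(V_\nu/V'_\beta)$ | $e^{-\mu_*s}\dfrac{\Gamma(\nu-bs)\Gamma(\beta+bs)}{\Gamma(\nu)\Gamma(\beta)}$ |
| GG: generalized gamma, including exponential, Weibull and gamma | $\mu_*+b\log V_\nu$ | $e^{-\mu_*s}\dfrac{\Gamma(\nu-bs)}{\Gamma(\nu)}$ |

The latencies in $\mathcal M$ are closed under nonzero powers and independent products. They also include laws with discontinuous densities or bounded support, such as the Pareto and uniform laws.

### 2.3 Identification under Insufficient Follow-Up

Define

$$x_0(F)=\begin{cases}\mu-\sum_j a_j,&\gamma=0\text{ and }\sum_j|a_j|<\infty,\\ -\infty,&\text{otherwise.}\end{cases}$$

Thus $x_0=-\infty$ for LN, GF and GG, and for any latency in $\mathcal M$ having one of these as an independent factor. For a Pareto latency, $x_0$ is the left endpoint of the support of $U$.

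**Theorem 1.** *If $F,\tilde F\in\mathcal M$ agree on $(-\infty,c]$ for some $c>x_0(F)$, then $F=\tilde F$. In particular, they have the same cure rate.*

No further condition is placed on the competitor $\tilde F$. The condition on $c$ cannot be dropped: for a uniform latency on $(0,t_0)$, follow-up short of $t_0=e^{x_0}$ reveals only $p/t_0$.

Total positivity of a finite order $r$ would not suffice. A smooth kernel is totally positive of order $r$ if its determinants $\det\{\partial_x^i\partial_y^jf(x-y)\}_{0\le i,j<k}$, $k\le r$, are everywhere positive [12, Chapter 2]. For the standard normal density $\varphi$ they equal $\varphi(x-y)^k\prod_{j<k}j!$. They remain positive after a small smooth bump supported beyond $c$ is subtracted. This changes the cure rate without changing $F$ on $(-\infty,c]$.

Uniqueness from a half-line is the subject of the continuation theory of distribution functions, developed by Rossberg, Ibragimov and Ostrovskii [13, 14, 15], and our proof uses tools from that tradition. The theorems in [13, 14] require a transform that is analytic in a half-plane. They apply to normal left tails, but not to those of GF or GG. For inference we also need the stability of the continuation, which is established below.

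### 2.4 Confidence Sets under Insufficient Follow-Up

Fix $\alpha\in(0,1/2)$. With $\Lambda_F=-\log(1-F)$, define

$$\Delta_n(F)=n^{-1/2}\sup_x\Big|\sum_{i=1}^n\{\delta_iI(X_i\le x)-\Lambda_F(X_i\wedge x)\}\Big|,$$

$$\mathcal B_n=\{F\in\mathcal M:\Delta_n(F)^2\le2/\alpha\}.$$

This set is enough for coverage, consistency and the rates in Theorem 3. For optimality at each law, we intersect it with a mixture likelihood ratio region, a device found in [16, 17]. Let

$$\mathcal L_n(F)=\prod_i l_F(X_i,\delta_i),\qquad l_F(x,\delta)=F'(x)^\delta\{1-F(x)\}^{1-\delta}.$$

Let $\mathcal M_n$ consist of the members of $\mathcal M$ with $|\mu|\le n$, $v\le n$ and $|\Psi(iy)|\ge y^2/n$ for all real $y$. Choose a smallest $n^{-3}$-net $F_1,\dots,F_J\in\mathcal M_n$ for the distance

$$d(F,\tilde F)=\|F'-\tilde F'\|_\infty+\|F'-\tilde F'\|_1 .$$

Lemma 2 shows that $\log J=O(\log^2n)$, so the model has nearly parametric complexity. Put

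$$\mathcal C_n=\Big\{F\in\mathcal B_n:\ \mathcal L_n(F)\ge\frac{\alpha}{2J}\sum_{j=1}^J\mathcal L_n(F_j)\Big\}.$$

For a real estimand $\theta$ on $\mathcal M$, let $I_n$ be the smallest closed interval containing $\theta(\mathcal C_n)$. Inner and outer probabilities are used where measurability requires them, and the supremum of a distance over an empty set is zero.

**Theorem 2.**

*(a) For every $n$, every $F\in\mathcal M$ and every censoring law, $\Pr(F\in\mathcal C_n)\ge1-\alpha$.*

*(b) Suppose that some follow-up point exceeds $x_0(F)$, which is automatic when $x_0(F)=-\infty$. Then $\sup_{\tilde F\in\mathcal B_n}\|\tilde F-F\|_\infty\to0$ in probability.*

*(c) Suppose in addition that $f$ is continuous. Let $I'_m$ be any closed interval, computed from the first $m$ observations, that covers $\theta$ with probability at least $1-\alpha$ throughout $\mathcal M$ under the given censoring law. If $m=o(n/\log^2n)$, then*

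$$\liminf_{n\to\infty}\Pr(I_n\subset I'_m)\ge1-2\alpha .$$

Part (c) compares procedures at an individual law, in the spirit of [18]. The competitor may know the censoring distribution and may be designed for that particular $F$ and $\theta$. The same set $\mathcal C_n$ serves for all of them.

### 2.5 Rates of Convergence

**Theorem 3.** *Let the latency belong to LN, GF or GG, and fix any censoring law. There are constants $\kappa,\kappa'>0$, depending on $F$ and that law, for which the following statements hold.*

| Latency | $r_n$ | $r'_n$ |
|---|---|---|
| LN | $n^{-1/2}$ | $n^{-1/2}$ |
| GF | $n^{-\kappa}$ | $n^{-\kappa'}$, with $\kappa'<1/2$ |
| GG | $n^{-\kappa/\log\log n}$ | $n^{-\kappa'/\log\log n}$ |

*(a) $\sup_{\tilde F\in\mathcal B_n}\|\tilde F-F\|_\infty=O_P(r_n)$. The same bound holds for any estimator in $\mathcal M$ that minimizes $\Delta_n$ to within one.*

*(b) Suppose that $\zeta_C<\infty$ and $t_n=o(r'_n)$. Under $F$, every interval for $\eta$ with coverage at least $1-\alpha$ on $\mathcal M$ has length at least $t_n$ with probability at least $1-2\alpha-o(1)$.*

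At a lognormal law, neither short follow-up nor ignorance of the family affects the rate. At a Weibull law, valid intervals still shrink to a point, but none can do so at a polynomial rate. Root-$n$ intervals from a Weibull cure model therefore owe their precision to the exact Weibull form.

### 2.6 Unobserved Heterogeneity

Identification and consistency survive an arbitrary bounded acceleration factor. Let $\mathcal M^K$ be the model in which the log latency is $U+H$. Here $U$ has a PF density, and $H$ is independent of $U$ with any distribution on $[-K,K]$. Such latencies can be multimodal.

**Theorem 4.** *Let $F\in\mathcal M^K$ have a representation with $\gamma>0$ or $\sum_{a_j<0}|a_j|=\infty$, as is the case when $U$ is from LN, GF or GG. For every $c$, no other member of $\bigcup_{K'}\mathcal M^{K'}$ agrees with $F$ on $(-\infty,c]$.*

*If $\mathcal B_n$ is defined over $\mathcal M^K$, it has coverage at least $1-\alpha$ throughout that model. At such an $F$, it satisfies the conclusion of Theorem 2(b) under every censoring law.*

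## 3. Two-sample Application

For independent groups $\ell=0,1$, put $F_{a,\ell}=1-S_{a,\ell}$. The susceptible tau process of [1] is

$$\tau_a(t)=\int_0^tS_{a,1}\,dF_{a,0}-\int_0^tS_{a,0}\,dF_{a,1},\qquad 0\le t\le\infty .$$

Construct the set of Section 2.4 in each group at level $1-\alpha/2$. Over the product of the two sets, take the smallest closed intervals containing the values of $\eta_1-\eta_0$, $S_{a,0}(t)$, $S_{a,1}(t)$ and $\tau_a(t)$.

**Theorem 5.** *For all $F_0,F_1\in\mathcal M$, all sample sizes and all group-specific censoring laws, these intervals cover their targets simultaneously for $t\in[0,\infty]$ with probability at least $1-\alpha$.*

*If both groups satisfy the condition of Theorem 2(b), the largest width tends to zero in probability as $n_0,n_1\to\infty$. For latencies in LN, GF or GG, it is $O_P(r_{0,n_0}+r_{1,n_1})$, where $r_{\ell,n}$ is the rate of Theorem 3 for group $\ell$.*

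No relation between the groups is assumed. The band includes times beyond the end of the trial, and in particular the overall comparison $\tau_a(\infty)$.

## 4. Concluding Remarks

Under total positivity, cure can be distinguished from delayed failure before the survival curves level off, and the remaining uncertainty can be quantified at any sample size.

Three limitations should be kept in mind. First, as with any basis for extrapolation, the assumption cannot be checked beyond the end of follow-up, although an empty confidence set rejects it on the observed range. Second, intervals may be wide when follow-up is short. Theorems 2(c) and 3(b) show that this is intrinsic to the model, but we have not determined the best exponents $\kappa$. Third, the results are theoretical. We give neither an efficient algorithm for computing $I_n$ nor a numerical study.

# Supplementary Material

## S1. Technical Foundations

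Below, $C$ and $\kappa$ denote large and small positive constants that may change from line to line. Tildes mark quantities belonging to $\tilde F$.

Since $|(1+z)e^{-z}|\le e^{|z|^2/2}$, equation (2) gives

$$|\Psi(s)|\le e^{\mu\operatorname{Re}s+v|s|^2/2},\qquad |\Psi(iy)|^2=e^{\gamma y^2}\prod_j(1+a_j^2y^2)\ge1+vy^2. \tag{3}$$

The expression for $|\Psi(iy)|^2$ is a power series in $y^2$ with nonnegative coefficients.

We use three classical facts [12, 19].

**(F1)** A locally uniform limit of functions of the form (2) has that form, possibly with $v=0$. This is the Laguerre–Pólya theorem.

**(F2)** Let $g$ be bounded and analytic in $\operatorname{Re}s>0$ and continuous up to the boundary. Each of the following forces $g\equiv0$:

- $g$ has positive zeros $\lambda_j\to\infty$, counted with multiplicity, with $\sum1/\lambda_j=\infty$;
- $g$ decays faster than every exponential on the positive axis;
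- $\int\log|g(iy)|\,(1+y^2)^{-1}dy=-\infty$.

**(F3)** Let $g$ be entire, $|z|=R$ and $u\le1$. If $|g|\le A$ on $|s|\le9R$ and $|g|\le uA$ on $|s-z|\le R/2$, then $|g|\le u^{1/4}A$ on $|s|\le3R$. This is the three-circles theorem with center $z$ and radii $R/2$, $4R$, $8R$.

When comparing two laws, we translate so that $c=0$ and put

$$D_-(s)=\int_{-\infty}^0e^{-sx}\,d(\tilde F-F),\qquad D_+(s)=\int_0^\infty e^{-sx}\,d(\tilde F-F).$$

These functions are bounded by 2 in the closed left and right half-planes, respectively, and are analytic slightly beyond them. Near the imaginary axis,

$$\tilde p/\tilde\Psi-p/\Psi=D_-+D_+. \tag{4}$$

## S2. Theorem 1: Identification

Here $D_-=0$ and $x_0(F)<0$. Identity (4) continues meromorphically to the right half-plane, where $D_+$ has no poles. Hence $\Psi$ and $\tilde\Psi$ have the same positive zeros with the same multiplicities. Their factors with $a_j<0$ therefore cancel in the ratio.

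With $\psi(z)=\log(1+z)-z$, define

$$L(s)=\log\frac{\tilde p}{p}+(\mu-\tilde\mu)s-\frac{\gamma-\tilde\gamma}{2}s^2+\sum_{a_j>0}\psi(a_js)-\sum_{\tilde a_j>0}\psi(\tilde a_js).$$

The formula $\psi(z)=-z^2\int_0^1t(1+tz)^{-1}dt$ gives $|\psi(z)|\le|z|^2$ for $|\arg z|\le3\pi/4$. So $g(s)=L(s)/(1+s)^2$ is bounded and analytic in that sector. Also, $L$ is real on the positive axis, and (4) gives

$$e^{L}=\frac{\tilde p\Psi}{p\tilde\Psi}=1+\frac{\Psi D_+}{p},\qquad\operatorname{Re}s>0. \tag{5}$$

Suppose first that $\sum_{a_j<0}|a_j|=\infty$. By (5), $L$ vanishes at every positive zero $1/|a_j|$ of $\Psi$, with at least the same multiplicity. Thus $L\equiv0$ by (F2).

Suppose next that this sum is finite. For $s>0$,

$$\frac{\log|\Psi(s)|}{s}\le\mu-\frac{\gamma s}{2}+\sum_j\Big\{\frac{\log(1+|a_j|s)}{s}-a_j\Big\}.$$

As $s\to\infty$, the right side tends to $x_0(F)<0$. This follows from dominated convergence for the terms with $a_j<0$ and monotone convergence for those with $a_j>0$. By (5), $L(s)=O(e^{-\kappa s})$. Then $g(w^{3/2})$ is bounded in $\operatorname{Re}w>0$ and decays faster than every exponential on the positive axis. Again $L\equiv0$.

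In both cases $\tilde p\Psi=p\tilde\Psi$. Setting $s=0$ gives $\tilde p=p$, and then $\tilde\Psi=\Psi$. ∎

## S3. Theorem 2: Coverage, Consistency and Optimality

**Lemma 1.** *Let $F,F_k\in\mathcal M$, $c>x_0(F)$ and $\|F_k-F\|_c\to0$. Then $p_k\to p$, $\Psi_k\to\Psi$ locally uniformly, and $\|F_k-F\|_\infty\to0$.*

*Proof.* We have $F(c)>0$, since otherwise $F/2$ would contradict Theorem 1. So for large $k$, both $p_k$ and the mass that $f_k$ gives to some fixed bounded interval are bounded away from zero. By (3) and Plancherel's identity, $\|f_k\|_2^2\le1/(2\sqrt{v_k})$. Hence $v_k$ is bounded, and Chebyshev's inequality then bounds $\mu_k$.

By (3), Montel's theorem and (F1), every subsequence has a further subsequence along which $p_k\to p^*>0$ and $\Psi_k\to\Psi^*$, of the form (2). The corresponding weak limit $F^*$ equals $F$ on $(-\infty,c)$. Since $F$ is continuous and nonconstant there, $v^*>0$. Theorem 1 gives $F^*=F$. Weak convergence to a continuous law, together with convergence of the total masses, is uniform. ∎

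**Lemma 2.** *$\log J\le C\log^2n$ for $n\ge2$.*

*Proof.* Write $\phi(y)=p/\Psi(iy)$. Suppose that two members of $\mathcal M_n$ satisfy

$$|\phi(y)-\tilde\phi(y)|\le n^{-22}\quad\text{for }|y|\le n^{11}. \tag{6}$$

Fourier inversion and $|\phi(y)|\le n/y^2$ give $\|F'-\tilde F'\|_\infty\le n^{-10}$. Applying Chebyshev's inequality outside $[-n^4,n^4]$ gives $d(F,\tilde F)\le7n^{-6}\le n^{-3}$.

Order $|a_1|\ge|a_2|\ge\cdots$, padding with zeros. Take $k=\lceil C\log n\rceil$, put $a_*=|a_k|$, and define

$$q_2=\gamma+\sum_{j>k}a_j^2,\qquad q_l=a_*^{2-l}\sum_{j>k}a_j^l\quad(l\ge3),$$

with $q_l=0$ for $l\ge3$ if $a_*=0$. Then $|q_l|\le n$. For $a_*|y|\le1/2$,

$$\phi(y)=pe^{-i\mu y}\prod_{j\le k}\frac{e^{ia_jy}}{1+ia_jy}\ \exp\Big\{\sum_{l\ge2}\frac{q_la_*^{l-2}(-iy)^l}{l}\Big\}.$$

Every factor has modulus at most one. The terms with $l>k$ contribute at most $ny^22^{2-k}$ to the exponent.

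Suppose that the $2k+1$ numbers $p,\mu,a_1,\dots,a_k,q_2,\dots,q_k$ of two laws agree to within $n^{-C'}$, with $C'$ large, and let $|y|\le n^{11}$. There are two cases.

- Both $a_*|y|$ and $\tilde a_*|y|$ are at most $1/2$. The first factors and the truncated exponent are Lipschitz in these numbers, with constants polynomial in $n$. So (6) holds for large $C$ and $C'$.
- Both are at least $1/3$. Then both transforms have modulus at most $(10/9)^{-k/2}$, and (6) again holds.

All $2k+1$ numbers lie in $[-n,n]$. Choose one law from each occupied cell of a grid with mesh $n^{-C'}$. ∎

**Proof of (a).** Under $F$, the sum in $\Delta_n(F)$ is the counting-process martingale, whose terminal variance is $\mathbb E\sum\delta_i\le n$. Doob's maximal inequality gives $\Pr(F\notin\mathcal B_n)\le\alpha/2$.

Each $l_F$ is a probability density with respect to one measure $Q$. This measure is $\Pr(\log C\ge x)\,dx$ on $\{\delta=1\}$ and the law of the log censoring time on $\{\delta=0\}$. Hence $J^{-1}\sum_j\mathcal L_n(F_j)/\mathcal L_n(F)$ has expectation at most one. Markov's inequality accounts for the other $\alpha/2$.

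**Proof of (b).** Let $c>x_0(F)$ be a follow-up point, and let $Y(x)=\sum_iI(X_i\ge x)$. Then

$$\sup_x\Big|\int_{-\infty}^xY\,d(\Lambda_{\tilde F}-\Lambda_F)\Big|\le\sqrt n\,\{\Delta_n(\tilde F)+\Delta_n(F)\}.$$

Integration by parts against the nondecreasing function $1/Y$ gives

$$\|\tilde F-F\|_c\le\|\Lambda_{\tilde F}-\Lambda_F\|_c\le\frac{2\sqrt n}{Y(c)}\{\Delta_n(\tilde F)+\Delta_n(F)\}. \tag{7}$$

This is $O_P(n^{-1/2})$ uniformly on $\mathcal B_n$, and also at any near-minimizer of $\Delta_n$. Lemma 1 proves (b).

**Proof of (c).** We use the standard bracketing argument for likelihood ratios [20].

The coefficient of $y^4$ in $|\Psi(iy)|^2$ is positive unless $U$ is a shifted multiple of one exponential variable, which continuity of $f$ excludes. By Lemma 1, this coefficient, $\mu$ and $v$ are continuous at $F$ in $\|\cdot\|_c$. So $F\in\mathcal M_n$ for large $n$, and by (7), $\mathcal B_n\subset\mathcal M_n$ with probability tending to one.

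Two further events have probability tending to one. First, all uncensored $|X_i|$ are at most $n$, by Chebyshev's inequality. Second, $\sum_j\mathcal L_n(F_j)\ge\mathcal L_n(F)/2$. Indeed, some net point has an $n$-sample law within total variation distance $n^{-2}$ of the true one, so its likelihood ratio is below $1/2$ with probability at most $2n^{-2}$.

Put $\bar l_j=l_{F_j}+n^{-3}I(\delta=0\text{ or }|x|\le n)$. On these three events, every $\tilde F\in\mathcal C_n$ has a net point $F_j$ with $d(\tilde F,F_j)\le n^{-3}$ and

$$\prod_i(\bar l_j/l_F)(X_i,\delta_i)\ge\frac{\alpha}{4J}. \tag{8}$$

Let $h^2(F,\tilde F)=1-\int(l_Fl_{\tilde F})^{1/2}dQ$ be the squared Hellinger distance. By the Cauchy–Schwarz inequality,

$$\mathbb E(\bar l_j/l_F)^{1/2}\le1-h^2(F,F_j)+\{(2n+1)/n^3\}^{1/2}\le1-h^2(F,F_j)+2/n .$$

The probability that (8) holds for some $j$ with $nh^2(F,F_j)\ge2\log J+\log n$ is therefore at most

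$$J\,(4J/\alpha)^{1/2}e^2J^{-2}n^{-1}\to0 .$$

Since $h^2\le d$, Lemma 2 shows that, with probability tending to one,

$$\mathcal C_n\subset\mathcal H_n:=\{\tilde F\in\mathcal M:h^2(F,\tilde F)\le C\log^2n/n\}.$$

Uniformly over $\tilde F\in\mathcal H_n$, the total variation distance between the $m$-sample laws is at most $(2mh^2)^{1/2}=o(1)$. Under $F$, the interval $I'_m$ thus contains any two prescribed points of $\theta(\mathcal H_n)$ with probability at least $1-2\alpha-o(1)$. Let the two points tend monotonically to the infimum and supremum of that deterministic set. The same bound follows for the event $\theta(\mathcal H_n)\subset I'_m$, which proves (c). ∎

## S4. Theorem 3(a): Stability of the Extrapolation

Fix a follow-up point $c$, and define the modulus

$$\omega(\varepsilon)=\sup\{\|\tilde F-F\|_\infty:\tilde F\in\mathcal M,\ \|\tilde F-F\|_c\le\varepsilon\}.$$

Write $r=\log(1/\varepsilon)$. By (7), it suffices to prove that, for small $\varepsilon$,

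$$\omega(\varepsilon)\le C\varepsilon\ \ \text{(LN)},\qquad \omega(\varepsilon)\le e^{-\kappa r}\ \ \text{(GF)},\qquad \omega(\varepsilon)\le e^{-\kappa r/\log r}\ \ \text{(GG)}. \tag{9}$$

In each case we use the inversion bound

$$\|\tilde F-F\|_\infty\le|\tilde p-p|+\frac1{2\pi}\int\Big|\frac1{\tilde\Psi(iy)}-\frac1{\Psi(iy)}\Big|\frac{dy}{|y|}. \tag{10}$$

### S4.1 Lognormal Latency

If the claim fails, there are $F_k\ne F$ in $\mathcal M$ with $\|F_k-F\|_c\to0$ and $\|F_k-F\|_\infty/\|F_k-F\|_c\to\infty$. Since $\Psi$ has no zeros, Lemma 1 gives $\max_j|a_{kj}|\to0$. Put $\sigma_{kl}=\sum_ja_{kj}^l$ and

$$t_k=|p_k-p|+|\mu_k-\mu|+|v_k-v|+|\sigma_{k3}|+\sigma_{k4}.$$

Then $0<t_k\to0$. For purely imaginary $s$, Taylor's formula gives

$$\log\frac{p_k/\Psi_k}{p/\Psi}=\log\frac{p_k}p-(\mu_k-\mu)s+\frac{v_k-v}{2}s^2-\frac{\sigma_{k3}}3s^3+\frac{\sigma_{k4}}4s^4+\rho_k(s), \tag{11}$$

where $|\rho_k(s)|\le\max_j|a_{kj}|\,\sigma_{k4}|s|^5=o(t_k)|s|^5$. Along a subsequence, (11) divided by $t_k$ converges to a nonzero polynomial of degree at most four.

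The coefficient of $y^{16}$ in $|\Psi_k(iy)|^2$ has a positive limit. Hence $1/|\Psi_k(iy)|\le C(1+|y|)^{-8}$ for large $k$. Use $|e^z-e^w|\le|z-w|\max(|e^z|,|e^w|)$ and dominated convergence in the Fourier inversion formula. It follows that $(F_k'-F')/t_k$ converges uniformly to a nonzero polynomial times a normal density.

This limit has a nonzero integral over some bounded interval in $(-\infty,c]$. Therefore $\|F_k-F\|_c\ge\kappa t_k$. On the other hand, the nonconstant part of (11) is at most $Ct_k(|y|+|y|^5)$ in modulus, so (10) gives $\|F_k-F\|_\infty\le Ct_k$. This is a contradiction.

### S4.2 Generalized F and Generalized Gamma Latency

The competitor $\tilde F$ is not assumed to be smooth. We show that closeness of $\tilde\Psi$ to $\Psi$ on one circle, combined with closeness of the laws on the half-line, forces closeness on a circle at least twice as large.

Translate so that $c=0$. For large $R$, factor

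$$\Psi(s)=P_R(s)\,e^{\mu_Rs}\,Q_R(s),\qquad P_R(s)=\prod_{|a_j|>1/R}(1+a_js),\qquad\mu_R=\mu-\sum_{|a_j|>1/R}a_j .$$

Put $v_R=\gamma+\sum_{|a_j|\le1/R}a_j^2$. Then $|Q_R(s)|\le e^{v_R|s|^2/2}$, and the Taylor series of $\log Q_R$ starts with $-v_Rs^2/2$.

The true $\Psi$ has zeros at $\lambda_j=(\nu+j)/b$, $j\ge0$, and for GF also at $-(\beta+j)/b$. Hence

$$\kappa R\le\deg P_R\le CR,\qquad\sum_{|a_j|>1/R}\log(R|a_j|)\le CR,\qquad v_R\le C/R. \tag{12}$$

Moreover, $\mu_R=O(1)$ for GF and $\mu_R=b\log R+O(1)$ for GG.

Call a radius *admissible* if it is at least $1/(4b)$ from the modulus of every zero of $\Psi$. Every closed interval of length $1/b$ contains one. Stirling's formula and the reflection formula give $\log|\Gamma(z)|=\operatorname{Re}z\,\log|z|+O(|z|)$ for large $z$ at a fixed distance from the poles. Consequently,

$$|\Psi(s)e^{-\mu_Rs}|\ge e^{-C_1R}\quad\text{if }|s|\in[2R,3R]\text{ is admissible.} \tag{13}$$

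Let $\|\tilde F-F\|_c\le\varepsilon$. For small $\varepsilon$, Lemma 1 gives $\tilde p\ge p/2$, with $\tilde\mu,\tilde v$ close to $\mu,v$. Call $R$ *good* if it is admissible and $|\tilde\Psi/\Psi-1|\le1/2$ on $|s|=R$.

In Steps 1–4, $R\ge R_0$ is good. We will choose a constant $M\ge3$ first, and then $R_0$ large in terms of $M$ and $F$.

**Step 1: growth of the competitor.** By Rouché's theorem, $\deg\tilde P_R=\deg P_R$. By Jensen's formula, the logarithmic sum in (12) for $\tilde\Psi$ exceeds that for $\Psi$ by at most $\log(3/2)$.

On $|s|=R$, the principal value of $\log(\tilde\Psi/\Psi)$ has modulus at most one. Since the degrees agree, $\log(\tilde P_R/P_R)$ contributes only nonpositive powers to its Laurent series there. Cauchy's estimates for the coefficients of $s$ and $s^2$ give

$$|\tilde\mu_R-\mu_R|\le1/R,\qquad|\tilde v_R-v_R|\le2/R^2.$$

For $|a|>1/R$ we have $|1+as|\le R|a|(1+|s|/R)$. Combining these bounds yields, for all complex $s$,

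$$\max\{|\Psi(s)|,|\tilde\Psi(s)|\}\,|e^{-\mu_Rs}|\le\exp\{C_0(R+|s|^2/R)\}. \tag{14}$$

The constants $C_0$ and $C_1$ depend only on the translated law $F$. Fix $M\ge3$ so that

$$(b\log M)/80\ge82C_0+C_1+2. \tag{15}$$

**Step 2: use of the observed half-line.** Put $B=B(R)=C_MR(1+|\mu_R|)$. By (14), we can choose $C_M$ so that $|\Psi|,|\tilde\Psi|\le e^B$ on $|s|\le9MR$ and $B\ge2R|\mu_R|+bR\log M$. Assume that

$$20B(R)\le r. \tag{16}$$

Let $\Phi=\tilde p\Psi-p\tilde\Psi$. By (4), the two expressions

$$\Phi_-=\Psi\tilde\Psi D_-=\Phi-\Psi\tilde\Psi D_+$$

define one entire function. It satisfies $|\Phi_-|\le4e^{2B}$ on $|s|\le9MR$.

Integration by parts gives $|D_-(s)|\le\varepsilon(1+|s|/|\operatorname{Re}s|)$ for $\operatorname{Re}s<0$. Thus $|\Phi_-|\le4\varepsilon e^{2B}$ on $|s+MR|\le MR/2$. By (F3) and (16),

$$|\Phi_-|\le4e^{-3B}\quad\text{on }|s|\le3MR. \tag{17}$$

**Step 3: use of the positive zeros.** On the disc $\mathbb D=\{|s-MR|<MR\}$, put $W=p+\Psi D_+$. Then $\tilde\Psi W=\tilde p\Psi-\Phi_-$. At a zero of $W$ we would have $|\Psi|\ge p/2$, and hence $|\Phi_-|\ge p^2/4$. This contradicts (17), so $W$ has no zeros in $\mathbb D$.

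The function $W$ is real on the real axis and equals $p$ at every $\lambda_j$. Therefore $W/p$ has an analytic logarithm $L$ on $\mathbb D$ that vanishes at every $\lambda_j\in\mathbb D$. Since $\operatorname{Re}L\le\log(1+2e^B/p)\le2B$, the function $g=L/(4B-L)$ is bounded by one and has the same zeros.

The map $w=1/s$ takes $\mathbb D$ onto $\operatorname{Re}w>w_0:=1/(2MR)$. The Blaschke factor for a zero $\lambda$ is

$$b_\lambda=\frac{w-1/\lambda}{w+1/\lambda-2w_0}.$$

If $|s-R|\le R/2$ and $R\le\lambda\le MR$, then

$$1-|b_\lambda|^2=\frac{4(\operatorname{Re}w-w_0)(1/\lambda-w_0)}{|w+1/\lambda-2w_0|^2}\ge\frac{4\,(2R)^{-1}(2\lambda)^{-1}}{(3/R)^2}=\frac R{9\lambda}.$$

The maximum principle now gives

$$|g(s)|\le\exp\Big\{-\frac R{18}\sum_{R\le\lambda_j\le MR}\frac1{\lambda_j}\Big\}.$$

The sum tends to $b\log M$ as $R\to\infty$. Also $L=4Bg/(1+g)$ and $B=O(R\log R)$. So for $R\ge R_0$,

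$$|W-p|\le M^{-bR/20}\quad\text{on }|s-R|\le R/2. \tag{18}$$

**Step 4: a larger good radius.** By (14), $|\Phi e^{-\mu_Rs}|\le A:=2e^{82C_0R}$ on $|s|\le9R$. Since $\Phi=\Phi_-+\tilde\Psi(W-p)$, bounds (14), (17) and (18) give

$$|\Phi e^{-\mu_Rs}|\le AM^{-bR/20}\quad\text{on }|s-R|\le R/2.$$

By (F3) and (15),

$$|\Phi(s)e^{-\mu_Rs}|\le e^{-(C_1+1)R}\quad\text{on }|s|\le3R. \tag{19}$$

Setting $s=0$ gives $|\tilde p-p|\le e^{-R}$. On an admissible circle with radius $R'\in[2R,3R]$, bounds (13) and (19) give $|\tilde p-p\tilde\Psi/\Psi|\le e^{-R}$. Hence $|\tilde\Psi/\Psi-1|\le2e^{-R}/p\le1/2$ there, and $R'$ is good.

**Step 5: iteration.** Take $R_0$ admissible. For all small $\varepsilon$, it satisfies (16), and it is good by Lemma 1. Repeat Steps 1–4 until (16) first fails. Let $R$ be the last radius to which they were applied. The next radius is at most $3R$, so

$$R\ge\kappa r\quad\text{(GF)},\qquad R\ge\kappa r/\log r\quad\text{(GG)}. \tag{20}$$

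Let $e(y)=|1/\tilde\Psi(iy)-1/\Psi(iy)|$. For $|y|\le R$, bounds (3) and (19) give $e(y)\le2e^{-R}/p$. For $|y|\ge R$, use the monotonicity of the moduli in (3), the goodness of $R$, and (12):

$$e(y)\le3/|\Psi(iR)|\le3\cdot2^{-\deg P_R/2}\le Ce^{-\kappa R}.$$

Bounded first absolute moments and (3) also give $e(y)\le C\min(|y|,1/|y|)$. Inserting the geometric mean of the two bounds into (10) gives $\|\tilde F-F\|_\infty\le Ce^{-\kappa R}$. Together with (20), this proves (9). ∎

## S5. Theorem 3(b): Lower Bounds

Let $c=\log\zeta_C$. It suffices to find $\tilde F\in\mathcal M$, depending on $n$, with

$$\tilde\eta-\eta\ge t_n,\qquad\sup_{x\le c}|\tilde F'(x)/F'(x)-1|=o(n^{-1/2}). \tag{21}$$

Indeed, $F(c)<1$, so (21) implies $l_{\tilde F}/l_F=1+o(n^{-1/2})$ uniformly on the observed range. Then $nh^2(F,\tilde F)\to0$. Under $F$, a valid interval therefore contains both cure rates with probability at least $1-2\alpha-o(1)$.

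For LN, take $\tilde F=(1-t_n/p)F$.

For GF and GG, we turn a small group of late failures into cures while staying in $\mathcal M$. Put

$$P_1(s)=\prod_{0\le j<N}(1-s/\lambda_j),\qquad P_2(s)=\prod_{N\le j<2N}(1-s/\lambda_j).$$

At the points $s_i=\lambda_{N+i}-1/(2b)$, $0\le i\le N$, the signs of $P_2$ alternate, and

$$|P_2(s_i)|\ge\frac{2^{-N}i!\,(N-i)!}{(\nu+2N)^N}\ge C^{-N},\qquad|P_1(s_i)|\le\frac{(2N)^N}{\prod_{j<N}(\nu+j)}\le C^N .$$

Take $u=K_0^{-N}$ with $K_0$ a large constant. Then $P_3=(P_2+uP_1)/(1+u)$ has the same alternating signs. So all of its $N$ zeros are real and exceed $N/(2b)$. Also $P_3(0)=1$.

Both $\tilde\Psi=\Psi P_3/P_2$ and $\Psi_\rho=\Psi P_3/P_1$ have the form (2). Let $\tilde p=p/(1+u)$, and let $\rho$ be the density with transform $1/\Psi_\rho$. Direct calculation gives

$$p/\Psi-\tilde p/\tilde\Psi=\tilde pu/\Psi_\rho .$$

Thus $F'-\tilde F'=\tilde pu\rho$ and $\tilde\eta-\eta=\tilde pu\ge pu/2$.

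It remains to show that $\rho$ is small on the observed range. Let $\sigma=\vartheta N/b$ with $0<\vartheta\le1/4$. For GG,

$$\frac1{\Psi_\rho(\sigma)}=\frac{e^{-\mu_*\sigma}}{P_3(\sigma)}\,\frac{\Gamma(\nu+N-\vartheta N)}{\Gamma(\nu+N)} .$$

For GF there is the additional factor $\Gamma(\beta+\vartheta N)/\Gamma(\beta)$.

For large $N$, the displayed gamma ratio is at most $(N/2)^{-\vartheta N}$, and the additional factor is at most $(\vartheta N)^{\vartheta N}$. Also $1/P_3(\sigma)\le(1-2\vartheta)^{-N}\le e^{4\vartheta N}$. With $C_2=2e^{4+(c-\mu_*)/b}$, we obtain

$$\frac{e^{\sigma c}}{\Psi_\rho(\sigma)}\le\begin{cases}(C_2\vartheta)^{\vartheta N}&\text{(GF)},\\ (C_2/N)^{\vartheta N}&\text{(GG)}.\end{cases} \tag{22}$$

The tilted density $\Psi_\rho(\sigma)e^{-\sigma x}\rho(x)$ has a reflected exponential convolution factor with rate $\lambda_N-\sigma$. It is therefore bounded by $\lambda_N$. The explicit GF and GG densities satisfy $f(x)\ge\kappa e^{\lambda_0x}$ for $x\le c$. Once $\sigma\ge\lambda_0$, it follows that

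$$\sup_{x\le c}|\tilde F'/F'-1|\le CuN\,e^{\sigma c}/\Psi_\rho(\sigma). \tag{23}$$

For GF, choose $\vartheta$ with $C_2\vartheta\le e^{-2}$. By (22), the bound (23) is at most $ue^{-\vartheta N}$ for large $N$. Take the least $N$ for which $ue^{-\vartheta N}\le n^{-1/2}/\log n$. Then

$$u=n^{-\kappa''+o(1)},\qquad\kappa''=\frac{\log K_0}{2(\log K_0+\vartheta)}<\frac12 .$$

So (21) holds for any $\kappa'\in(\kappa'',1/2)$.

For GG, take $\vartheta=1/4$ and $N=\lceil3\log n/\log\log n\rceil$. The bound (23) is at most $n^{-3/4+o(1)}$, while $u\ge n^{-\kappa'/\log\log n}$ with $\kappa'=4\log K_0$. Again (21) holds. ∎

## S6. Theorems 4 and 5: Heterogeneity and Two Samples

**Proof of Theorem 4.** Translate so that $c=0$, and allow the competitor to have $\tilde v=0$. Let $\chi(s)=\mathbb Ee^{-sH}$. This function is entire and satisfies $e^{-K|s|}\le\chi(s)\le e^{K|s|}$ for real $s$. Agreement on the half-line gives

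$$\tilde p\tilde\chi/\tilde\Psi-p\chi/\Psi=D_+,\qquad\operatorname{Re}s>0 .$$

As before, $\Psi$ and $\tilde\Psi$ share the factor $\Pi(s)=\prod_{a_j<0}(1+a_js)e^{-a_js}$.

Multiply the identity by $\Pi$ and let $s\to+\infty$. The two terms on the left are $\exp\{\tilde\gamma s^2/2+o(s^2)\}$ and $\exp\{\gamma s^2/2+o(s^2)\}$. The right side has modulus at most $\exp\{o(s^2)\}$. Hence $\tilde\gamma=\gamma$, and

$$|D_+(iy)|\le2e^{-\gamma y^2/2}\prod_{a_j<0}(1+a_j^2y^2)^{-1/2}.$$

We have $\int\log(1+a^2y^2)(1+y^2)^{-1}dy=2\pi\log(1+|a|)$. Under either hypothesis, the logarithmic integral of $D_+$ therefore diverges. By (F2), $D_+\equiv0$, so $\tilde F=F$.

The martingale coverage bound and inequality (7) are unchanged in $\mathcal M^K$. For consistency, repeat the proof of Lemma 1. Convolution with the law of $H_k$ preserves the $L^2$ bound, and the laws of $H_k$ are tight. Each subsequential limit agrees with $F$ on a half-line, so it equals $F$ by the uniqueness just proved, which allowed $\tilde v=0$. ∎

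**Proof of Theorem 5.** With probability at least $1-\alpha$, both laws lie in their confidence sets. All intervals then cover their targets. Integration by parts gives

$$\sup_t|\tilde\tau_a(t)-\tau_a(t)|\le2\sum_{\ell=0}^1\|\tilde S_{a,\ell}-S_{a,\ell}\|_\infty .$$

The statements about widths follow from (1), Theorem 2(b) and Theorem 3(a). ∎
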